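# Stochastic games on lossy channels realise the arithmetical hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be computed about probabilities in lossy channel systems with zero, one and two players. With no player, it is undecidable whether a reachability probability exceeds 1/2. With one player, the optimal reachability probabilities are exactly the left-computably-enumerable reals in [0,1], and no algorithm approximates them. This answers a question of Bertrand, Bouyer, Brihaye, Fournier and Vandenhove. With two players, the values of parity games are exactly the arithmetical reals in [0,1], with one level of the hierarchy per priority. The almost-sure parity problem, known to be decidable for finite-memory strategies, is equivalent to true first-order arithmetic for arbitrary strategies.

## 1. Introduction

### The model

A *lossy channel game* has finitely many control states, each owned by Max, Min or Random, and finitely many FIFO channels over a finite alphabet. Each rule changes the control state and either sends a message ($X!a$), receives the head of a channel ($X?a$), or does nothing (nop). Every state has a rule that is not a receive.

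In one step, the owner of the current state chooses an enabled rule. Random chooses with probability proportional to fixed positive integer weights. The rule is executed, and then every message is lost independently with a fixed rational probability $\lambda\in(0,1)$. We put $\mu=1-\lambda$.

There are two terminal states, **win** and **lose**, named from Max's point of view. Every other state has a positive integer priority. Max wins an infinite play if the largest priority seen infinitely often is even. Play starts with empty channels. Both players see everything and may use the whole history. The *value* is $\sup_\sigma\inf_\tau\Pr^{\sigma,\tau}(\text{Max wins})$. If all priorities are 1, the objective is reachability.

The standard models are special cases.

* A *PLCS* [3] has only Random states.
* An *NPLCS* [5] has only Max states.
* A *coin-free* game has no Random states. These are the games of [2, 4], with the terminal states read as self-loops of colours 0 and 1.

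In the last two models, message loss is the only source of randomness, and channels cannot be tested for emptiness.

### Best previous results

*No player.* Qualitative verification is decidable [3], and probabilities can be approximated to any precision (Rabinovich [13]). Rabinovich asked whether the exact probabilities can be expressed by standard functions. Abdulla, Ben Henda and Mayr [1] gave a partial answer: the probabilities cannot be effectively and uniformly expressed in the first-order theory of the reals. This does not settle the threshold problem, and I know of no earlier solution to it.

*One player.* Almost-sure reachability is decidable, while positive-probability Büchi is undecidable [5]. Bertrand et al. [6] proved that infimum reachability probabilities can be approximated and that the value-1 problem is undecidable. They list approximation of the supremum as open [6, Table 1].

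*Two players.* Almost-sure Büchi games are decidable [2]. Abdulla, Clemente, Mayr and Sandberg [4] decided almost-sure parity games when both players have finite memory. For arbitrary strategies the problem is undecidable by [5]. I know of no earlier result giving its degree or describing the possible values.

### New results

Following [14], let $\Gamma_k$ be the set of $x\in[0,1]$ such that

* $\{r\in\mathbb Q:r<x\}$ is $\Sigma^0_k$, if $k$ is odd;
* $\{r\in\mathbb Q:r>x\}$ is $\Sigma^0_k$, if $k$ is even.

A *name* of $x$ is a $\Sigma^0_k$ formula defining this set. Thus $\Gamma_1$ consists of the left-c.e. reals in $[0,1]$, and $\bigcup_k\Gamma_k$ consists of the arithmetical ones.

**Theorem 1 (no player).** Fix any $\lambda$. For one-channel PLCS, deciding $\Pr(\text{reach }\mathbf{win})>1/2$ is $\Sigma^0_1$-complete. The problems with $=1/2$ and $\ge 1/2$ are $\Pi^0_1$-complete. The probability can be transcendental.

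**Theorem 2 (one player).** Consider reachability in NPLCS with four channels and $\lambda=1/2$.

1. The values are exactly the left-c.e. reals in $[0,1]$.
2. For every rational $\eta\in(0,1)$, no algorithm distinguishes value $1$ from value at most $\eta$.
3. The value-1 problem is $\Pi^0_2$-complete.

If Random states are allowed, the same holds with one channel and any $\lambda$.

**Theorem 3 (two players).** Fix any $\lambda$ and $k\ge1$. The values of games with priorities in $\{1,\dots,k\}$ are exactly the members of $\Gamma_k$. Each of them is the value of a coin-free game with two channels.

**Theorem 4 (almost-sure parity).** Fix any $\lambda$. Deciding whether Max wins almost surely is many-one equivalent to the first-order theory of $(\mathbb N,+,\times)$. This already holds for coin-free games with two channels.

For example, Chaitin's $\Omega$ is the optimal reachability probability of a fixed NPLCS. Memoryless strategies are $\varepsilon$-optimal for reachability in countable Markov decision processes [12]. Hence Theorem 2 also holds under the finite-memory restriction, and the algorithm of [4] cannot be extended to approximate values.

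The main idea is that a player who sees everything can still be made to commit. He fills a channel, which then acts as an arbitrarily reliable read-once tape that he can no longer change. We check the tape with a variant of Freivalds' test [9], whose use for checking computations is due to Condon and Lipton [7] (see also [11]). Each priority then enforces one quantifier, although the channel empties infinitely often and so cannot store the quantified numbers.

## 2. Cancelling the lossy runs: proof of Theorem 1

A *queue machine* has a finite control and one perfect queue. Each non-halting state either sends a letter, or receives the head and branches on it, or makes a silent choice. A run from the empty queue is *accepting* if it halts with an empty queue. Existence of an accepting run is $\Sigma^0_1$-complete.

We build a PLCS with states $(q,\sigma)$ and messages $(a,s)$, where $\sigma,s\in\{\pm1\}$. Initially $\sigma=1$. All weights are 1.

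* A rule sending $a$ becomes two rules, sending $(a,1)$ and $(a,-1)$. Receiving rules are doubled in the same way.
* Sending or receiving $(a,s)$ multiplies $\sigma$ by $s$. Silent rules keep $\sigma$.
* Each non-halting state has an extra nop to a state that moves to **win** or **lose** with probability $1/2$ each.
* The halting state moves to **win** if $\sigma=1$, and to **lose** otherwise.

The chain terminates almost surely. Condition on the run with all signs erased, including the record of which messages were lost. The signs of the sent messages are then independent and uniform.

On halting, $\sigma$ is the product of the signs of the messages that were sent but never received. Its conditional expectation is $0$ if there is such a message, and $1$ otherwise. Therefore
$$\Pr(\text{reach }\mathbf{win})=\tfrac12+\tfrac12p,$$
where $p$ is the probability of following an accepting run without any loss.

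We have $p>0$ exactly when an accepting run exists. This proves the hardness claims; for $\ge1/2$, swap the terminal states. The upper bounds follow from approximability [13].

For transcendence, take a machine whose accepting runs have distinct lengths $t_1<t_2<\cdots$ with $t_{i+1}/t_i^2\to\infty$. For instance, in phase $i$ it counts to a tower of $i$ twos, and then chooses whether to empty the queue and halt.

Then $p=\sum_i p_i$, where $0<p_i\le\rho^{t_i}$ and $Q^{t_i^2}p_i\in\mathbb Z$ for constants $\rho<1$ and $Q\in\mathbb N$. The $i$-th partial sum has denominator dividing $Q^{t_i^2}$, and the remaining tail is positive and $O(\rho^{t_{i+1}})$. So $p$ is a Liouville number. ∎

## 3. The main construction

**Proposition 5.** Given $\lambda$, $k$, a name of $x\in\Gamma_k$ and a rational $\eta\in(0,1)$, one can compute a one-channel game $G$ with priorities in $\{1,\dots,k\}$, and with no Min states if $k=1$, such that the following hold. For every $\varepsilon>0$ and every initial channel content:

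* **(a)** Max can ensure that **lose** is reached with probability at most $1-x+\varepsilon$, and that he wins almost every infinite play.
* **(b)** Min can ensure that **win** is reached with probability at most $\max(x,\eta)+\varepsilon$, and that she wins almost every infinite play.

In particular, $G$ has value $x$ whenever $x\ge\eta$.

### 3.1 A reliable tape

Let $\Lambda$ be a finite alphabet. The channel alphabet is $\Lambda\times\{0,1\}$. In the initial state, **write**, Max may send any symbol, idle, or *commit*. He can almost surely commit with any content $v$ he likes: he waits until the channel is empty, sends $v$, and starts again if something is lost.

After the commit, the control runs in *cycles of exactly $D$ steps*, for a constant $D$, and sends nothing on this channel. In the first step of a cycle, Max either receives the head or resigns by moving to **lose**. Resigning never helps, so we assume that he resigns only when the channel is empty.

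A received symbol is *new* if it is the first one or differs from its predecessor. The $\Lambda$-components of the new symbols form the *input*. The other $D-1$ steps of the cycle process the new letter, if there is one, and are padded with nops.

Receives occur at fixed times. Hence the input and its timing depend only on the committed content and on the losses in this channel. **They do not depend on coin flips or choices made after the commit.**

**Lemma 6.** For every $U\in\Lambda^+$ and $\delta>0$, there is a channel content for which the input equals $U$ with probability at least $1-\delta$.

*Proof.* Let $U=U_1\cdots U_m$ and $s_i=(U_i,\,i\bmod2)$. Use the content $s_1^{N_1}\cdots s_m^{N_m}$. It suffices that at least one symbol of each of these $m$ runs is received.

Give every message an independent geometric lifetime, and put $S_i=N_1+\dots+N_{i-1}$. If a message of run $i$ has lifetime greater than $D(S_i+1)$, then one of the first $S_i+1$ receives takes a symbol of run $i$. This time bound does not depend on $N_i$. So we can choose $N_1,N_2,\dots$ in turn so that each run fails with probability at most $\delta/m$. ∎

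### 3.2 Tables and certificates

From the name of $x$ we obtain a computable $f:\mathbb N_{>0}^k\to\mathbb Q\cap[0,1]$ with
$$x=\cdots\sup_{m_3}\ \inf_{m_2}\ \sup_{m_1}f(m_1,\dots,m_k).$$
To see this, write the name as $\exists m_k\forall m_{k-1}\cdots R(r,m_1,\dots,m_k)$ with $R$ decidable. Code $r\in\mathbb Q\cap[0,1]$ into the outermost variable. Let $f=r$ if $R$ holds. Otherwise let $f=0$ for odd $k$, and $f=1$ for even $k$.

Let $g_0(n_1,\dots,n_k)$ be the same alternating expression with each $m_j$ restricted to $m_j\le n_j$. It is computable. Define
$$g_j(n_{j+1},\dots,n_k)=\lim_{n_j\to\infty}g_{j-1}(n_j,\dots,n_k).\tag{1}$$
The sequence in (1) is nondecreasing for odd $j$ and nonincreasing for even $j$. Limits commute with finite maxima and minima, so $g_k=x$.

An *item of level $k$*, or *leaf*, is a binary string in brackets $[_k\ ]_k$. An item of level $j<k$ is a list of items of level $j+1$ in brackets $[_j\ ]_j$. Since the depth is fixed, the items of level 1 form a regular language.

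Let $T_n$ be the level-1 item in which every list has length $n$, and the leaf at address $(n_2,\dots,n_k)$ holds the first $n$ binary digits of $g_0(n,n_2,\dots,n_k)$. We write $1$ as $0.11\ldots$. The number $\hat g$ represented by this leaf satisfies $g_0-2^{-n}\le\hat g\le g_0$.

The set $\{T_n:n\ge1\}$ is computably enumerable. So we can construct a nondeterministic two-counter machine whose halting runs output exactly these words. Each transition may test counters for zero, changes each counter by at most 1, and outputs at most one letter.

A *block* is a word
$$\tau_1\,\mathtt a^{c_1}\mathtt b^{d_1}\ \tau_2\,\mathtt a^{c_2}\mathtt b^{d_2}\cdots\tau_t\,\mathtt a^{c_t}\mathtt b^{d_t}$$
such that

* the transitions $\tau_i$ form a path from the initial state to the halting state;
* the tests of $\tau_i$ hold for $(c_{i-1},d_{i-1})$, where $c_0=d_0=0$;
* the output is a level-1 item.

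These conditions are regular. If $\tau_i$ changes the counters by $(\delta_i,\delta_i')$, then the *errors* of the block are the $2t$ integers
$$c_i-c_{i-1}-\delta_i,\qquad d_i-d_{i-1}-\delta_i'.$$
A block is *correct* if all its errors vanish. Every correct block outputs some $T_n$, and every $T_n$ is output by a correct block.

### 3.3 The verifier

An input is *well formed* if it is $\#u_1\#u_2\cdots\#u_N\dashv$, where the $u_i$ are blocks, $N\ge1$, and $\dashv$ is an end marker.

**Lemma 7.** There is a finite automaton, flipping a fixed number of fair coins per letter, whose verdict is *reject*, *void*, or *accept* one block. It rejects ill-formed inputs. On a well-formed input $U$ with $\nu$ incorrect blocks:

1. each block is accepted with the same probability $w(U)\in(0,1/2]$;
2. $\Pr(\text{reject})=w(U)$ if $\nu=0$;
3. $\nu\,w(U)\le\eta\Pr(\text{reject})$.

Only one block can be accepted, and this *candidate* is known when it begins.

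*Proof.* Fix a power of two $K\ge4/\eta$. Give each error $e$ of each block an independent uniform sign $s_e$, and put $Z=\sum_e s_e e$.

The automaton can split $Z$ into contributions $z\in\{-2,\dots,2\}$ of the individual letters. Within a block, let $s_i,s_i'$ be the signs of the two errors of step $i$, and put $s_{t+1}=s'_{t+1}=0$.

* The letter $\tau_i$ contributes $-s_i\delta_i-s_i'\delta_i'$.
* Each following $\mathtt a$ contributes $s_i-s_{i+1}$.
* Each following $\mathtt b$ contributes $s_i'-s'_{i+1}$.
* Markers contribute $0$.

Only four signs need to be stored at a time.

The automaton runs two tests. The first survives each letter with probability $K^{-2}$, and the second with probability $K^{z-2}$. It also flips a selection coin at each $\#$. The candidate is the first block whose coin is heads.

It accepts if exactly one selection coin is heads and the first test survives. It rejects if no selection coin is heads and the second test survives. Otherwise the verdict is void.

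Each block is accepted with probability $w=2^{-N}K^{-2|U|}$, and
$$\Pr(\text{reject})=w\,\mathbb E[K^Z]=w\prod_e\frac{K^e+K^{-e}}2.$$
A factor equals $1$ if $e=0$, and is at least $2/\eta$ otherwise. Since $(2/\eta)^\nu\ge\nu/\eta$, the claims follow. ∎

### 3.4 The game

A *round* consists of writing, committing, and feeding the input to the verifier up to the first $\dashv$. If the channel runs out first, Max must resign, and we count this as a rejection.

While the candidate block is being read, the control plays the following game on its output, using separate fair *play coins*.

There are stages $j=2,\dots,k$. Stage $j$ belongs to Max if $j$ is odd, and to Min if $j$ is even. It scans the list inside the current item of level $j-1$, starting with the whole output when $j=2$. At the start of each item in the list, a play coin is flipped.

* On tails, the result is *abort $j$*.
* On heads, the owner either skips the item or enters it. Entering ends the stage.

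If the list runs out, the result is *lose*, whoever owns the stage.

After the last stage we are in a leaf; for $k=1$ we start there. One play coin is flipped per digit. The result is *win* if the first heads falls on a digit 1, and *lose* otherwise. So the leaf is won with probability equal to the number it represents.

The result is stored in the finite control until the verdict is known.

| Verdict and result | Next state |
|---|---|
| void | **write** |
| reject | **lose** |
| accept, with result *win* or *lose* | that terminal state |
| accept, with result *abort $j$* | a state of priority $j$, then **write** |

All other states have priority 1. This defines $G$.

### 3.5 Proof of Proposition 5

For the analysis, we reveal at each commit the channel losses and the verifier's coins for that round. They determine the input, the candidate and the verdict. Conditional on them, the play coins are still independent and fair, and no move depends on a future play coin.

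Fix $\varepsilon>0$ and a large integer $C$. By (1), for each $h\ge1$ there is $M(h)\ge h$ such that, for all $j$,
$$\bigl|g_{j-1}(M(h),n_{j+1},\dots,n_k)-g_j(n_{j+1},\dots,n_k)\bigr|\le\varepsilon\quad\text{whenever }n_{j+1},\dots,n_k\le h.\tag{2}$$
The function $M$ need not be computable. It is used only by the strategies.

Say that every accepted round *passes* stage 1, and that it passes stage $j\ge2$ if an item of level $j$ is entered. Let $h_j$ be $C$ plus the number of earlier accepted rounds that passed stage $j$.

**The strategies.** At a stage $j\ge2$, the owner skips to item number $M(h_j)$ and enters it.

When writing, Max aims for the input $U$ made of $N=2^{h_1}$ copies of a fixed correct block for $T_{M(h_1)}$. He uses Lemma 6 with $\delta=w(U)$.

We analyse each player's strategy against an arbitrary opponent.

**Later indices are rarely large.** Call an accepted round *exceptional* if it passes some stage $j$, and then at least $h_j$ heads occur within a single later stage. For each $j$ and each $h\ge C$, at most one round passes stage $j$ with $h_j=h$. A stage ends at the first tails. So, under any strategies,
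$$\Pr(\text{some round is exceptional})\le k^2\sum_{h\ge C}2^{-h}=2k^22^{-C}.\tag{3}$$

Suppose that a non-exceptional accepted round reaches the leaf $(n_2,\dots,n_k)$ of a table $T_{n_1}$. Then $n_{j+1},\dots,n_k\le h_j$ for every $j$. Apply (2) at the stages of the player under consideration, counting stage 1 as Max's. Apply the monotonicity in (1) at the opponent's stages. This gives
$$\begin{aligned}\hat g&\le x+k\varepsilon&&\text{if Min follows her strategy,}\\ \hat g&\ge x-k\varepsilon-2^{-C}&&\text{if Max follows his.}\end{aligned}\tag{4}$$

**Infinite plays.** Suppose that the owner of stage $j\ge2$ follows the strategy. Consider an infinite play in which $j$ is the largest priority seen infinitely often.

An accepted round that begins stage $j$ and does not abort there either ends the game or produces a larger priority. So this happens only finitely often, and $h_j$ is eventually a constant $h$. However, stage $j$ begins in infinitely many accepted rounds. Each time, the conditional probability of not aborting there is at least $2^{-M(h)}$. Such plays therefore have probability 0.

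Now suppose that Max follows his strategy, and consider an infinite play that eventually sees only priority 1. It has finitely many accepted rounds, so $h_1$ is eventually constant. Almost surely Max then commits the same content infinitely often, each time with the same positive probability of acceptance. These plays also have probability 0.

This proves the statements about infinite plays in (a) and (b).

**The bound in (a).** Call a round *bad* if the input differs from the intended $U$ or is rejected. Put $w=w(U)$. A round is bad with probability at most $2w$. It is read correctly and accepted with probability at least $Nw/2$. So a bad round occurs before the next correctly read, accepted round with probability at most $4/N=4\cdot2^{-h_1}$. Summing over $h_1\ge C$, some round is bad with probability at most $8\cdot2^{-C}$.

Running off a list in $T_{M(h_1)}$ takes $M(h_1)\ge h_1$ heads, so in an accepted round it is exceptional. Hence, if no round is bad or exceptional, **lose** can be reached only from a leaf. At most one accepted round reaches a leaf. By (3) and (4),
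$$\Pr(\text{reach }\mathbf{lose})\le1-x+k\varepsilon+(2k^2+9)2^{-C}.$$

**The bound in (b).** Call a round *irregular* if it is rejected or accepts an incorrect block. Let $p_{\rm rej}$ and $p_{\rm inc}$ be the probabilities that there is an irregular round and that the first one is of the respective kind. Apply Lemma 7(3) conditionally on the history at each commit and on the input. Summing over rounds gives $p_{\rm inc}\le\eta\,p_{\rm rej}$.

Let $p_{\rm leaf}$ be the probability that the game ends through a leaf with no irregular round. Then $p_{\rm leaf}+p_{\rm rej}\le1$. By (3) and (4),
$$\Pr(\text{reach }\mathbf{win})\le\eta\,p_{\rm rej}+(x+k\varepsilon)p_{\rm leaf}+2k^22^{-C}\le\max(x,\eta)+k\varepsilon+2k^22^{-C}.$$

Taking $\varepsilon$ small and $C$ large finishes the proof. ∎

## 4. Two players without coins

This section proves the lower bounds in Theorems 3 and 4.

**Biased coins.** Arrange that $G$ flips the same number of coins for each input letter, including the play coins. Following von Neumann, replace each fair coin by two coins that show heads with probability $\mu$, and use the first as the result. If some pair in a round agrees, change the verdict at $\dashv$ to void.

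Conditional on all pairs disagreeing, the results are independent and fair. The probabilities of acceptance and rejection in Lemma 7 are multiplied by one common positive factor. In §3.5, reveal at the commit also which pairs agree. The proof is then unchanged, so Proposition 5 holds for this game $G^\circ$.

**Coins from losses.** Implement a biased coin in three steps, using a second channel $X$.

1. Send a message on $X$.
2. Max either receives it (heads) or plays nop (tails).
3. Min either receives it, which wins the game for her at once, or plays nop.

We may assume that Min receives whenever she can. Then $X$ is empty after each such gadget.

Max *lies* if he plays nop while the message is present. If he never lies, the gadget is exactly the required coin. If he lies, he survives step 3 only with probability $\lambda$.

A *toll* consists of steps 1 and 3 alone. Max passes a toll with probability $\lambda$. All these new states have priority 1.

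**Every member of $\Gamma_k$ is a value.** Let $0<x\in\Gamma_k$ and $\eta<x$. Implement the coins of $G^\circ$ as above. Redirect the original state **lose** of $G^\circ$ to a toll followed by **win**.

By never lying and using (a), Max loses with probability at most $\mu(1-x+\varepsilon)$.

Let Min use (b) as long as Max has not lied. Let $p$ be the probability that Max wins without lying and without entering the toll. Then $p\le x+\varepsilon$. After his first lie, or on entering the toll, he wins with conditional probability at most $\lambda$. So he wins with probability at most $p+\lambda(1-p)=\lambda+\mu p$.

The value is therefore $\lambda+\mu x$. Putting $j$ tolls in front gives the value $\lambda^j(\lambda+\mu x)$. Every positive $y\in\Gamma_k$ has this form: choose $j$ with $\lambda^{j+1}<y\le\lambda^j$ and solve for $x$. The value $0$ is trivial.

**Hardness in Theorem 4.** Given a sentence of arithmetic, let $x\in\{0,1\}$ be its truth value. We can compute a number $k$ and a name of $x$ in $\Gamma_k$.

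Take $G^\circ$ with $\eta=1/4$ and implement its coins as above. Redirect its original **win** through a state of priority $2k$ to **write**. Redirect its original **lose** through a state of priority $2k+1$ to **write**. Being caught lying still ends the game. A play now consists of successive copies of $G^\circ$.

If the sentence is true, Max never lies and uses (a) with $\varepsilon=2^{-i}$ in copy $i$. By Borel–Cantelli, priority $2k+1$ almost surely occurs only finitely often. Either priority $2k$ occurs infinitely often, or some copy is infinite. In both cases Max wins almost surely.

If the sentence is false, Min uses (b) with $\varepsilon=1/4$ in every copy. If Max lies with positive probability, he loses with positive probability. Otherwise each copy ends in the original **win** with conditional probability at most $1/2$. Then, almost surely, either priority $2k+1$ occurs infinitely often or Min wins an infinite copy.

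So Max wins almost surely exactly when the sentence is true. ∎

## 5. One player without coins

Now there is no opponent to catch a lie, so Max can always pretend that a message was lost. We first make this pretence useless. We then prevent him from profiting from unread messages. Throughout this section, $\lambda=1/2$.

**Proposition 8.** From a name of $x\in\Gamma_1$ and a rational $\eta\in(0,1)$, one can compute a four-channel NPLCS whose reachability value lies in $[x,\bar x]$, where $\bar x=\max(x,\eta)$.

### 5.1 A monotone verifier

Consider finite automata that read a word $U$ up to its end marker, draw one fair bit per letter, and output *win*, *lose* or *void*. Let $W(U)$ and $L(U)$ be the probabilities of *win* and *lose*. Call such an automaton *good* if
$$W(U)\le\bar x\,\bigl(W(U)+L(U)\bigr)\ \text{ for all }U,\qquad\sup_{U:\,W+L>0}\frac{W(U)}{W(U)+L(U)}\ge x.\tag{5}$$
Any fixed number of bits per letter can be reduced to one. We require blanks before each letter, and output *lose* on wrongly padded words.

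The verifier together with the leaf game for $k=1$ is good, if we count rejection as *lose*. Indeed, on well-formed inputs Lemma 7 gives
$$W\le Nwx+\nu w\le\bar x\,\bigl(Nw+\Pr(\text{reject})\bigr)=\bar x\,(W+L).$$
Also, $N$ correct blocks for $T_n$ give the ratio $\hat gN/(N+1)$, which tends to $x$ as $n,N\to\infty$.

An automaton is *monotone* if changing bits from 0 to 1 never lowers its output in the order *lose* < *void* < *win*.

**Lemma 9.** From a good automaton $V$ one can compute a good monotone automaton $V'$.

*Proof.* The input of $V'$ is an input $U=U_1\cdots U_m$ of $V$, with any number of new padding symbols before each letter. Suppose that $U_i$ and its padding have total length $\ell_i\ge1$. Drawing two bits per symbol gives two strings $R_{i,0},R_{i,1}\in\{0,1\}^{\ell_i}$. The output of $V'$ is defined as follows.

* It is *lose* if there is a bit sequence $\beta\in\{0,1\}^m$ on which $V$ outputs *lose*, such that every $R_{i,\beta_i}$ is all zeros.
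* It is *win* if there is a $\beta$ on which $V$ outputs *win*, such that every $R_{i,\beta_i}$ is all ones and no $R_{i,1-\beta_i}$ is all zeros.
* Otherwise it is *void*.

The first two cases are disjoint, and the rule is monotone. The subset construction implements it with finitely many states.

Put $\epsilon_i=2^{-\ell_i}$ and $\pi=\prod_i2\epsilon_i(1-\epsilon_i)$. A union bound over the $2^mW$ winning sequences gives $W'\le\pi W$. The events "every $R_{i,\beta_i}$ is all zeros and no $R_{i,1-\beta_i}$ is all zeros" are disjoint for different $\beta$. Hence $L'\ge\pi L$. This proves the first half of (5).

Now let all $\epsilon_i$ equal $\epsilon$. A union bound gives $L'\le(2\epsilon)^mL$. Counting only the cases in which every $R_{i,1-\beta_i}$ is nonconstant gives $W'\ge(2\epsilon)^m(1-2\epsilon)^mW$. Letting $\epsilon\to0$ proves the second half of (5).

Finally, pad to one bit per letter as above. This preserves monotonicity. ∎

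### 5.2 Proof of Proposition 8

We use the tape of §3.1, with a single commit, and three more channels $X_0,X_1,X_2$.

A *probe* of $X_i$ sends a message on $X_i$. In the next step Max either receives from $X_i$, reporting 1, or plays nop, reporting 0. The *true bit* of the probe is 1 if the message just sent survives its first loss step. If Max always receives when he can, he reports the true bits.

The input must follow the pattern
$$a_1\ \circ_1^+\ \circ_2^+\ a_2\ \circ_1^+\ \circ_2^+\cdots,$$
where the $a_i$ are letters of $V'$. The first deviation leads to **lose**.

* A letter $a_i$ triggers a probe of $X_0$. The letter and the reported bit are fed to $V'$. An output *win* or *lose* ends the game accordingly. After *void*, $V'$ restarts on the following letters.
* A symbol $\circ_r$ triggers a probe of $X_r$. A maximal run of $\circ_r$ is a *guard*. If all reports in a guard are 0, then Max is *killed*: the game moves to **lose** when the guard ends.

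Choose the cycle length $D$ large enough that $2^{D-1}\ge1/\eta$.

**The value is at least $x$.** Max takes a word whose ratio in (5) is at least $x-\varepsilon$. He repeats it often enough that all outputs are void with probability less than $\varepsilon$. He inserts guards long enough that he is killed with probability less than $\varepsilon$. He encodes the result by Lemma 6 with $\delta=\varepsilon$, and reports the true bits. He wins with probability at least $x-4\varepsilon$.

**The value is at most $\bar x$.** Fix a strategy. Condition on the history up to the commit and on the losses in the tape channel. This fixes a finite input and the times of all potential probes. Give the probe messages independent geometric lifetimes.

The *ideal run* is the run in which the true bits are reported. Let $\kappa$ be the probability that it is killed. Writing $|\gamma|$ for the length of a guard $\gamma$,
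$$\kappa=\sum_\gamma\Pr(\text{the ideal run begins }\gamma)\,2^{-|\gamma|}.\tag{6}$$

Fix the true bits of all guards. The ideal run then feeds a fixed sequence of words to $V'$, with independent fair bits, and stops at the first non-void output. By (5), it wins with at most $\bar x$ times the probability that it stops in this way. Averaging gives
$$\Pr(\text{the ideal run wins})\le\bar x(1-\kappa).\tag{7}$$

Say that a guard $\gamma$ *leaks* if the lifetime of some earlier probe message covers the first $D|\gamma|$ steps of $\gamma$. For this, the $j$-th most recent such message must survive at least $D|\gamma|+j$ loss steps after its first. So, conditional on all true bits, $\gamma$ leaks with probability at most
$$\sum_{j\ge1}2^{-D|\gamma|-j}\le\eta\,2^{-|\gamma|}.$$
By (6), the ideal run begins a leaking guard with probability at most $\eta\kappa$.

Suppose that the ideal run loses and begins no leaking guard. A complete guard lies between any two probes of $X_0$, and between any two guards on the same channel. So, up to the end of the ideal run, each probe of $X_0$ and each guard finds its channel empty in the real run.

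Consequently, each bit reported to $V'$ is at most the true bit. Also, a guard whose true bits are all 0 has all reports 0. By monotonicity, every real output of $V'$ is at most the corresponding ideal output. Thus the real run loses too.

With (7), Max wins with probability at most $\bar x(1-\kappa)+\eta\kappa\le\bar x$. ∎

### 5.3 Proof of Theorem 2

Use Proposition 8. If Random states are allowed, use Proposition 5 with $k=1$ instead.

1. Every positive $x\in\Gamma_1$ is a value, by choosing $\eta<x$. The value $0$ is trivial.
2. Let $x=1$ if a given Turing machine halts, and $x=0$ otherwise. A name of $x$ in $\Gamma_1$ is computable from the machine.
3. Let $\eta=1/2$ and $x=\sup\{1-2^{-n}:\text{the machine halts on all inputs below }n\}$. The value is 1 exactly when the machine is total, which is a $\Pi^0_2$-complete property.

The matching upper bounds in 1 and 3 follow from Proposition 10 below with $k=1$. ∎

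## 6. Upper bounds

We combine the nested fixed points of de Alfaro and Majumdar [8] with the finite attractor of [4, 5].

**Proposition 10.** Every game with priorities in $\{1,\dots,k\}$ is determined. Its value lies in $\Gamma_k$, and a name of the value is computable from the game.

*Proof.* Let $A$ be the finite set of nonterminal configurations with empty channels. An *excursion* runs from $A$ until the next visit to $A$ or to a terminal state. Its *colour* is the largest priority in it.

Under all strategies, the total number of messages is dominated by the Markov chain with $Y_0=0$ and $Y_{t+1}\sim\mathrm{Bin}(Y_t+1,\mu)$. This chain is irreducible, and it is recurrent by Foster's criterion. So an excursion lasts more than $t$ steps with probability at most
$$\theta_t=\Pr(Y_1,\dots,Y_t>0).$$
The numbers $\theta_t$ are computable and tend to 0.

For $0\le j\le k$ and $y=(y_{j+1},\dots,y_k)$ with $y_i\in[0,1]^A$, define a game $G_j(y)$. It stops as soon as an excursion of colour $i>j$ ends at some $a\in A$, and then pays $y_i(a)$. Every other play pays 1 if Max wins it, and 0 otherwise.

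We show by induction on $j$ that $G_j(y)$ is determined from each $a\in A$. Its value vector $V_j(y)\in[0,1]^A$ is then monotone and 1-Lipschitz in $y$ for the maximum norm, because the payoff is.

The game $G_0(y)$ is a single excursion. Cutting it off after $t$ steps gives a finite perfect-information game and changes expected payoffs by at most $\theta_t$. So $V_0$ exists and is computable.

Let $j$ be odd, and put $\Phi(z)=V_{j-1}(z,y)$. The iterates $\Phi^n(\mathbf0)$ increase to a limit $z^*$, which is a fixed point of $\Phi$ by continuity.

Cut a play of $G_j(y)$ into segments, ending one after each excursion of colour $j$. Each segment is a play of $G_{j-1}(\cdot,y)$. A play with infinitely many segments pays 0. Any other play pays what its last segment pays.

* In segment $i\le n$, Max plays $\varepsilon/n$-optimally for $G_{j-1}(\Phi^{n-i}(\mathbf0),y)$. This guarantees $\Phi^n(\mathbf0)-\varepsilon$.
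* In segment $i$, Min plays $\varepsilon2^{-i}$-optimally for $G_{j-1}(z^*,y)$. Since $\Phi(z^*)=z^*$, plays with at most $n$ segments contribute at most $z^*+\varepsilon$ to the expected payoff, for every $n$. So she guarantees $z^*+\varepsilon$.

Thus $V_j(y)=\sup_n\Phi^n(\mathbf0)$. For even $j$, the symmetric argument gives $V_j(y)=\inf_n\Phi^n(\mathbf1)$.

Suppose that $V_{j-1}$ can be approximated at rational arguments with the oracle $\emptyset^{(j-1)}$. By the Lipschitz property, so can the iterates of $\Phi$. Hence, for rational $y$, the appropriate cut of each coordinate of $V_j(y)$ is c.e. in $\emptyset^{(j-1)}$, that is, $\Sigma^0_j$. In particular, $V_j$ can be approximated with $\emptyset^{(j)}$.

All of this is uniform in the game, and $G_k$ is the original game. ∎

This completes the proof of Theorem 3.

**The upper bound in Theorem 4.** For $B\subseteq A$, let $S_B$ be the set of configurations from which Max can ensure that no play visits **lose** or $A\setminus B$. The game is finitely branching, so the complement of $S_B$ is c.e. by König's lemma.

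If $B\subseteq S_B$, let $G^B$ be the game in which Max may use only rules all of whose outcomes lie in $S_B$. Plays of $G^B$ from $B$ stay in $S_B$. The proof of Proposition 10, relative to $\emptyset'$, shows that the values of $G^B$ are uniformly arithmetical. The following claim therefore translates almost-sure winning effectively into one sentence of arithmetic.

*Claim.* Max wins almost surely from $a_0\in A$ if and only if there is $B\subseteq A$ such that $a_0\in B\subseteq S_B$ and $G^B$ has value 1 at every $a\in B$.

For "only if", let $B$ be the set of almost-surely winning members of $A$. An almost-surely winning strategy visits only almost-surely winning configurations. All such configurations therefore lie in $S_B$, and the strategy is allowed in $G^B$.

For "if", we use a restarting argument as in [10]. For each $a\in B$, fix a strategy $\sigma_a$ that wins $G^B$ with probability at least $9/10$. Max follows $\sigma_a$ until the first history after which Min could hold its conditional winning probability below $1/2$.

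Against any strategy of Min, such a history occurs with probability at most $1/5$. Otherwise Min could make $\sigma_a$ lose with probability greater than $1/10$.

If no such history occurs, the conditional winning probability stays at least $1/2$. By Lévy's zero–one law, Max wins almost all of these plays. If one does occur, Max makes arbitrary allowed moves. Almost surely he then wins or returns to $A$, hence to $B$, where he restarts.

Almost surely there are only finitely many restarts, so Max wins almost surely. This proves the claim and Theorem 4. ∎

## 7. A remaining case

Theorems 1, 3 and 4 hold for every rational loss rate. So does Theorem 2 when Random states are allowed. For NPLCS without Random states, Lemma 9 uses the symmetry of $\lambda=1/2$. This suffices to rule out the general approximation algorithm asked for in [6]. I have not proved inapproximability for that model at other fixed loss rates, or with a single channel.
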